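\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\opd}{\mathrm{opD}}
\newcommand{\opr}{\mathrm{opR}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[Sub-additivity of op-Dimension]{On a Short Proof of the Sub-additivity of op-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Guingona and Hill that op-dimension is sub-additive. We apply Ramsey's Theorem once, to an IRD-pattern together with its witnesses, and ask on which rows the type of the first component of a witness depends. Those rows give a pattern for the first component, and the other rows give a pattern for the second component over the first. The proof is valid in every complete theory.
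\end{abstract}

\maketitle

\section*{Introduction}

Among the invariants that Shelah attached to a first-order theory is $\kappa_{\mathrm{ird}}$, which counts independent orders (Section III.7 of \cite{Shelah}). Guingona and Hill \cite{GH} studied its finite, type-by-type counterpart under the name op-dimension. Their central result, Theorem 2.2 of \cite{GH}, is the inequality
\[
 \opd(ab/A) \le \opd(a/A) + \opd(b/Aa).
\]

The first proof in \cite{GH} is modeled on the proof for dp-rank in \cite{KOU}. It develops almost mutually indiscernible sequences and their limit types, using NIP, and then characterizes op-dimension in those terms. A second proof is sketched there. Simon (Proposition 4.4 of \cite{Simon}) reworked the first proof, again under NIP, with mutually stable sequences; these rest on the shrinking of indiscernibles and a finite--cofinite theorem.

The closest earlier work, and the most elementary that we know, is that of Takeuchi and Tsuboi \cite{TT}, who prove sub-additivity of the invariants $\kappa^m_{\mathrm{ird}}(T)$ for arbitrary $T$. They make the rows of a pattern mutually indiscernible, and then make the half-rows mutually indiscernible over one realization. They choose a maximal set of rows forming a pattern in a fiber. For each remaining row, they minimize and rearrange an inconsistent set of formulas to obtain an existential formula that detects a cut. Indiscernibility then turns these cuts back into a pattern.

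In this article, we also divide the rows into two sets, but we keep all the witnesses of the pattern instead of a single realization. This removes most of the work:
\begin{itemize}
\item There is one extraction of indiscernibles, and no auxiliary characterization of op-dimension.
\item The division of the rows is defined outright, with no maximal or minimal choice.
\item No inconsistent set has to be analyzed. Any formula that distinguishes two suitable witnesses yields a row of the new pattern, and the old witnesses serve for it.
\end{itemize}

The ingredients are not new. Our one lemma is a standard extraction of generalized indiscernibles. Indiscernible families of realizations occur in the second proof in \cite{GH}, and arrays of witnesses alongside arrays of parameters occur in \cite{Tsuboi}. Asking on which coordinates a homogeneous function depends is the idea of the canonical Ramsey theorem \cite{ER}. Moving the superfluous parameters of a formula away from a cut is a device found in Theorem 3.4 of \cite{GHS}, in Proposition 4.3 of \cite{Simon}, and in \cite{TT}. Our contribution is to combine these so that nothing else is needed.

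We define op-dimension by IRD-patterns, as in Section 3.1 of \cite{GHS}; this is also the form used in the first proof in \cite{GH}. Two other descriptions appear in \cite{GH}, by the multi-order property and by op-ranks. The former is equivalent to ours, while the latter, read literally, is not. We derive the inequality for both, so nothing depends on the choice.

\subsection*{Outline of the Article}

Section 1 contains the definition and the lemma, and Section 2 proves sub-additivity. These two sections are the whole proof, and they use only compactness and Ramsey's Theorem. In Section 3, we treat the other two descriptions of op-dimension and recover its value in o-minimal theories.

\subsection*{Notation}

Throughout, $\UU$ is a monster model of an arbitrary complete theory $T$, parameter sets are small, and single letters may stand for tuples. We write $a \equiv_A a'$ for $\tp(a/A) = \tp(a'/A)$, and $\PP$ for the set of irrational numbers. If $\overline{q} = (q_0, \dots, q_{m-1})$, then $c_{i,\overline{q}}$ abbreviates $(c_{i,q_0}, \dots, c_{i,q_{m-1}})$. Numbered references to \cite{GH} follow the arXiv version.

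\section{Definitions and Basic Results}

\subsection{IRD-patterns and op-Dimension}

\begin{defn}\label{Defn_IRD}
Fix a consistent partial type $\pi(v)$ and $n < \omega$. An \emph{IRD-pattern of depth $n$ in $\pi$} consists of formulas $\varphi_i(v,z_i)$ and tuples $c_{i,j}$ ($i<n$, $j<\omega$) such that each $u : n \to \omega$ has a \emph{witness} $e_u \models \pi$ satisfying
\[
 \models \varphi_i(e_u, c_{i,j}) \iff u(i) \le j \qquad (i<n,\ j<\omega).
\]
We call $i$ a \emph{row}. The \emph{op-dimension} $\opd(\pi) \le \omega$ is the supremum of the depths of such patterns, and $\opd(a/A)$ means $\opd(\tp(a/A))$.
\end{defn}

Parameters in $\varphi_i$ can be absorbed into the $c_{i,j}$, so it does not matter whether we allow them.

\subsection{Indiscernible Witnesses}

We re-index a pattern so that its parameters are $c_{i,q}$ ($i<n$, $q \in \QQ$) and its witnesses are $e_f$ ($f \in \PP^n$). A \emph{list} is a finite sequence of these symbols. Its \emph{indices in row $i$} are the numbers $q$ for which $c_{i,q}$ occurs and the numbers $f(i)$ for which $e_f$ occurs. Two lists are \emph{similar} if one is obtained from the other by moving the indices of each row in a strictly order-preserving way.

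\begin{lemma}\label{Lem_Extract}
Suppose a partial type $\pi$ over $A$ has an IRD-pattern of depth $n$, with parameter-free formulas $\varphi_i$. Then there are $c_{i,q}$ $(i<n,\ q \in \QQ)$ and $e_f \models \pi$ $(f \in \PP^n)$ such that:
\begin{enumerate}
\item $\models \varphi_i(e_f, c_{i,q})$ if and only if $f(i) < q$;
\item similar lists have the same type over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c^*_{i,j}$ and $e^*_u$ for the given parameters and witnesses. By compactness, it suffices to satisfy finitely many of the requirements. Let $F$ be the finite set of pairs (row, index) occurring in them, ordered lexicographically. Given a strictly increasing $h : F \to \omega$, interpret $c_{i,q}$ as $c^*_{i,h(i,q)}$, and $e_f$ as $e^*_u$ with $u(i) = h(i,f(i))$. Then $e_f \models \pi$ and (1) holds, whatever $h$ is.

An instance of (2) has the form $\theta(s) \leftrightarrow \theta(s')$, where $\theta$ is over $A$ and $s, s'$ are similar lists, each involving $m$ pairs, say. Color an $m$-element subset of $\omega$ by the truth value of $\theta(s)$ when the pairs of $s$ are mapped increasingly onto it. By similarity, $s'$ defines the same coloring. So the instance holds whenever the range of $h$ is monochromatic. Ramsey's Theorem provides such a range for all of these finitely many colorings at once.
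\end{proof}

\section{Sub-additivity of $\opd$}

In this section, we split a pattern for $ab$ into a pattern for $a$ and a pattern for $b$ over $a$.

\begin{thm}[Sub-additivity]\label{Thm_Main}
For all tuples $a$, $b$ and every parameter set $A$,
\[
 \opd(ab/A) \le \opd(a/A) + \opd(b/Aa).
\]
\end{thm}

\begin{proof}
Suppose $p(x,y) = \tp(ab/A)$ has an IRD-pattern of depth $n$. Take $\varphi_i$, $c_{i,q}$ and $e_f = a_f b_f$ as in Lemma \ref{Lem_Extract}, and let $C$ be the set of all the $c_{i,q}$. Define
\[
 S = \{ i<n : a_f \not\equiv_{AC} a_g \text{ for some } f,g \in \PP^n \text{ differing only at } i \}.
\]
It suffices to show that $\opd(b/Aa) \ge n - |S|$ and $\opd(a/A) \ge |S|$. Fix irrationals $0 < t_0 < t_1 < \dots < 1$. For $u : n \to \omega$, write $a_u b_u$ for the witness $e_f$ with $f(i) = t_{u(i)}$, and write $a_0$ for $a_u$ when $u$ is identically $0$.

\medskip
\emph{The rows outside $S$.} Choose rationals $r_j \in (t_j, t_{j+1})$. If $u$ vanishes on $S$, then changing one coordinate at a time shows that $a_u \equiv_{AC} a_0$. Hence there is $b'_u$ with $a_0 b'_u \equiv_{AC} a_u b_u$. Then $b'_u \models p(a_0,y)$ and, by Lemma \ref{Lem_Extract} (1),
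\[
 \models \varphi_i(a_0, b'_u, c_{i,r_j}) \iff u(i) \le j.
\]
So the rows $i \notin S$ form an IRD-pattern in $p(a_0,y)$. An automorphism over $A$ sending $a_0$ to $a$ carries it to a pattern of depth $n-|S|$ in $\tp(b/Aa)$.

\medskip
\emph{The rows in $S$.} Fix $i \in S$, and take $f,g$ as in the definition of $S$, with $f(i) < g(i)$. Some formula over $AC$ is true of $a_f$ and false of $a_g$. Write it as
\[
 \psi_i(x, c_{i,\overline{q}}, d),
\]
where $\psi_i$ is over $A$, the increasing tuple $\overline{q}$ lists the indices in row $i$ that lie between $f(i)$ and $g(i)$, and $d$ lists the other parameters from $C$. In every row $k$, each index of $d$ is rational, so it lies either below both $f(k)$ and $g(k)$ or above both. Move the former indices below $0$ and the latter above $1$, preserving their order, and call the resulting list $d_i$.

For each $j<\omega$, choose an increasing tuple $\overline{q}_{i,j}$ of rationals in $(t_j,t_{j+1})$ of the same length as $\overline{q}$. For every $u : n \to \omega$, the list $(a_u b_u, c_{i,\overline{q}_{i,j}}, d_i)$ is similar to $(e_f, c_{i,\overline{q}}, d)$ if $u(i) \le j$, and to $(e_g, c_{i,\overline{q}}, d)$ if $u(i) > j$. By Lemma \ref{Lem_Extract} (2),
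\[
 \models \psi_i(a_u, c_{i,\overline{q}_{i,j}}, d_i) \iff u(i) \le j.
\]
The tuples $a_u$ realize $\tp(a/A)$ and do not depend on $i$. So the rows $i \in S$ form an IRD-pattern of depth $|S|$ in $\tp(a/A)$.
\end{proof}

\begin{rem}
The proof depends on placing the witnesses strictly between the parameters, and so it does not apply to dp-rank. For example, if the $c_{i,q}$ are linearly independent elements of a vector space, then the type of $c_{0,q} + c_{1,r}$ over them depends on both $q$ and $r$, although the space has dp-rank $1$.
\end{rem}

\section{Connections to Multi-orders, op-Ranks, and o-Minimality}

\subsection{The Multi-order Property}

Let $\A_n$ be the Fra\"iss\'e limit of the finite sets with $n$ linear orders $<_0, \dots, <_{n-1}$. Following Definition 1.16 of \cite{GH}, $\pi$ has \emph{$n$-MOP} if there are a map $g : \A_n \to \pi(\UU)$ and a formula $\varphi$ with two properties. First, tuples with the same quantifier-free type have images with the same type. Second, every initial segment of every $<_i$ equals $\{ s : \ \models \varphi(g(s),c) \}$ for some $c$. The next statement corresponds to Proposition 1.18 of \cite{GH}, and it shows that Theorem \ref{Thm_Main} also holds when op-dimension is defined by $n$-MOP.

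\begin{prop}\label{Prop_MOP}
For $0<n<\omega$, $\pi$ has $n$-MOP if and only if $\opd(\pi) \ge n$.
\end{prop}

\begin{proof}
($\Rightarrow$): Choose $s_{i,0} <_i s_{i,1} <_i \cdots$, and let $c_{i,j}$ define the segment $\{ s : s <_i s_{i,j+1} \}$. Given $u : n \to \omega$, genericity provides $s$ with $s_{i,u(i)} <_i s <_i s_{i,u(i)+1}$ for all $i$. Then $g(s)$ is a witness for $u$.

($\Leftarrow$): Apply Lemma \ref{Lem_Extract}, choose order embeddings $h_i : (\A_n,<_i) \to \PP$, and put $g(s) = e_{(h_0(s), \dots, h_{n-1}(s))}$. The first property follows from (2). By (1), an initial segment of $<_i$ agrees on any finite set with an instance of $\varphi_i$, so by saturation it is defined by one. Finally, every instance of every $\varphi_i$ is equivalent to an instance of the single formula $\bigvee_{i<n} (w_i = w'_i \wedge \varphi_i(v,z_i))$.
\end{proof}

\subsection{op-Ranks}

For a finite set $\Delta$ of formulas, Definition 1.7 of \cite{GH} introduces ranks $\opr_n(\pi,\Delta)$ of consistent types. The successor clause says that $\opr_n(\pi,\Delta) \ge \alpha+1$ if there are $n$ instances from $\Delta$ such that adding any of their $2^n$ sign combinations to $\pi$ gives a type of rank at least $\alpha$. Let $D(\pi)$ be the supremum of those $n>0$ for which some $\opr_n(\pi,\Delta)$ is $\infty$.

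Definition 1.9 of \cite{GH} takes $D$ as op-dimension, and Lemma 1.23 there asserts that it agrees with Definition \ref{Defn_IRD}. As stated, it does not. In a dense linear order, two overlapping subintervals split any interval into four infinite pieces, so $D(x{=}x) \ge 2$, whereas $\opd(x{=}x) = 1$ by Corollary \ref{Cor_omin} below. In fact, $D$ detects only stability.

\begin{prop}\label{Prop_Rank}
If $\opd(\pi) = 0$, then $D(\pi) = 0$; otherwise $D(\pi) = \omega$. Consequently, $D(ab/A) \le D(a/A) + D(b/Aa)$.
\end{prop}

\begin{proof}
Suppose $D(\pi) > 0$. Then some $\opr_1(\pi,\Delta)$, which is Shelah's $2$-rank, is infinite. Code $\Delta$ by one formula $\varphi$, as in the previous proof. A binary relation admitting binary trees of every finite height admits ladders (finite instances of the order property) of every length, by Lemma 6.7.9 of \cite{Hodges}. Apply this to $\varphi$ with its first argument restricted to $\pi(\UU)$. By compactness, $\opd(\pi) \ge 1$.

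Conversely, suppose $\opd(\pi) \ge 1$, and take $\varphi$, $c_q$, $e_t$ from Lemma \ref{Lem_Extract} in depth $1$. Fix $n>0$, and let
\[
 \chi(v,\overline{z}) = \bigvee_{k<2^{n-1}} \big( \neg\varphi(v,z_{2k}) \wedge \varphi(v,z_{2k+1}) \big).
\]
Divide any rational interval into $2^n$ rational intervals $J_\sigma$, for $\sigma \in {}^n 2$. For each $i<n$, some instance of $\chi$ holds of $e_t$ exactly when $t \in \bigcup_{\sigma(i)=1} J_\sigma$. By induction on $\alpha$, any type realized by all the $e_t$ with $t$ in some rational interval therefore has $\opr_n(-,\{\chi\}) \ge \alpha$. Hence $D(\pi) = \omega$.

The inequality has content only when $D(a/A) = D(b/Aa) = 0$. In that case Theorem \ref{Thm_Main} gives $\opd(ab/A) = 0$, so $D(ab/A) = 0$.
\end{proof}

\subsection{o-Minimal Dimension}

We close with the op-dimension part of Theorem 3.1 of \cite{GH}, using standard facts about o-minimal theories.

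\begin{cor}\label{Cor_omin}
If $T$ is o-minimal and densely ordered, and $X$ is a non-empty $A$-definable set, then $\opd(X) = \dim(X)$.
\end{cor}

\begin{proof}
Some projection of $X$ to $\dim(X)$ coordinates contains an open box. The formulas $x_i < z$ in those coordinates give a pattern of depth $\dim(X)$.

For the converse, first consider a pattern of depth $2$ in one variable. By uniform finiteness, the $2N$ formulas $\varphi_i(x,c_{i,j})$ with $j<N$ are constant on each piece of a partition of the line into $O(N)$ points and intervals. They also separate $N^2$ witnesses, which is impossible for large $N$. So a $1$-type has op-dimension at most $1$, and an algebraic type clearly has op-dimension $0$.

Now suppose $X$ has a pattern of depth $n$. The witnesses given by Lemma \ref{Lem_Extract} all have the same type over $A$, so $n \le \opd(a/A)$ for some $a = (a_0, \dots, a_{m-1}) \in X$. By Theorem \ref{Thm_Main},
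\[
 n \le \sum_{k<m} \opd(a_k / A a_0 \dots a_{k-1}) \le \dim(a/A) \le \dim(X). \qedhere
\]
\end{proof}

\end{document}
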